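\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Af}{{\rm Aff}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Optimal approximation by one non-affine automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Anders\'en--Lempert theorem, an injective holomorphic map from a ball onto a Runge domain in $\C^n$ ($n\ge2$) is a limit of compositions of elementary automorphisms. We determine how many factors are needed to reach the precision $\eps$ on a smaller ball. Together with affine maps, $O(\log^n(1/\eps))$ copies of any one non-affine automorphism and its inverse suffice, subject only to the obvious condition on Jacobians. This order is optimal for every non-affine polynomial automorphism. The main tool is a sharp quantitative form of the Anders\'en--Lempert theorem itself: in every dimension $O(\log(1/\eps))$ overshears suffice, and this order is optimal too.
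\end{abstract}

\section{Introduction}

Throughout, $n\ge2$ is an integer, $\Aut(\C^n)$ is the group of holomorphic automorphisms of $\C^n$, and $\Af_n(\C)$ is its affine subgroup. We write $B_r$ for the open Euclidean ball of radius $r$ about $0$, and $\|\cdot\|_r$ for the supremum norm on $B_r$. We call a map \emph{admissible} if it is an injective holomorphic map $B_R\to\C^n$ with Runge image, for some $R>1$. The basic result on $\Aut(\C^n)$, due to Anders\'en \cite{A} and Anders\'en and Lempert \cite{AL}, is that admissible maps are limits of compositions of overshears, and of shears if the Jacobian is one (see section \ref{sec:aut} for definitions, and \cite{FK} for a survey).

Much smaller sets of generators are now known. Andrist and Wold \cite{AW} found two automorphisms that generate a dense subgroup, and Andrist \cite{An} found three complete vector fields that generate the Lie algebra of polynomial vector fields. In the polynomial setting, Derksen showed that $\Af_n(\C)$ and
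$$\sigma=(z_1+z_2^2,z_2,\ldots,z_n)$$
generate the tame group when $n\ge3$ (see \cite[Theorem 5.2.1]{vdE}). One cannot replace $\sigma$ by an arbitrary non-affine polynomial automorphism \cite{EL}, although Edo \cite{E} showed that one can after taking the closure in the ind-group topology.

These results say which maps can be reached. We consider the quantitative problem that they leave open: how many factors are needed for a given precision? The usual proof of the Anders\'en--Lempert theorem uses Euler's method, with about $1/\eps$ time steps. The true answer is logarithmic.

Given $f\in\Aut(\C^n)$, a \emph{word of length $m$ in $f$} is a composition $\alpha_0f^{\pm1}\alpha_1\cdots f^{\pm1}\alpha_m$ with each $\alpha_i$ affine. Let $N_f(F,\eps)$ be the least length of a word $T$ in $f$ such that $\|F-T\|_1\le\eps$. If the Jacobian determinant $Jf$ is constant, then only maps with constant Jacobian can be approximated. Our first result shows that this is the only obstruction, and gives the same rate for all $f$.

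\begin{theorem}\label{mt1}
Let $f\in\Aut(\C^n)$ be non-affine and let $F$ be admissible. If $Jf$ is constant, assume that $JF$ is constant. Then $N_f(F,\eps)=O(\log^n(1/\eps))$ as $\eps\to0$.
\end{theorem}

One may compare this with the Solovay--Kitaev theorem \cite{K} for special unitary groups, except that here the group is infinite dimensional and affine factors are not counted. In the last section we show that the order is exact.

\begin{theorem}\label{mt2}
There is an admissible map $F_*$ with $JF_*=1$ such that $N_f(F_*,\eps)\asymp\log^n(1/\eps)$ for every non-affine polynomial automorphism $f$.
\end{theorem}

The strategy for Theorem \ref{mt1} is to pass through shears. One copy of $f$ degenerates to $\sigma$, and each further copy of $\sigma$ can raise the degree of a shear by one. It follows that a polynomial shear of degree $k$ is a limit of words of length $O(k^{n-1})$.

The real difficulty is to use few shears. Let $N(F,\eps)$ be the least $m$ for which some composition $T$ of $m$ overshears and any number of affine maps satisfies $\|F-T\|_1\le\eps$. We obtain the following sharp form of the Anders\'en--Lempert theorem, in which the order does not depend on $n$.

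\begin{theorem}\label{mt3}
For every admissible $F$ we have $N(F,\eps)=O(\log(1/\eps))$. All but a bounded number of the factors can be taken to be polynomial shears of degree $O(\log(1/\eps))$, and all of them can if $JF=1$. Moreover, $N(F_*,\eps)\asymp\log(1/\eps)$.
\end{theorem}

To prove it we replace Euler's method by a rapidly convergent iteration on shrinking domains, in the manner of Kolmogorov and Moser. Each step splits a divergence-free field of degree $k$ into shear fields. The splitting must use only $O(k)$ terms, and it must not lose a factor exponential in $k$, since that would cancel the gain of the step. We achieve both by choosing the directions from a net of mesh about $k^{-1/2}$ in the Riemann sphere.

In section \ref{sec:words} we deduce the upper bounds from a statement about maps close to the identity, Theorem \ref{thm:newton}, which is proved in section \ref{sec:newton}. Section \ref{sec:lower} contains the construction of $F_*$; it does not depend on sections \ref{sec:words} and \ref{sec:newton}.

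\subsection{Holomorphic Automorphisms}\label{sec:aut}

We give $\Aut(\C^n)$ the topology of locally uniform convergence, for which it is a topological group. Juxtaposition denotes composition, and $e_1,\ldots,e_n$ is the standard basis. We use the following terms.
\begin{itemize}
\item A \emph{shear field} is a map $Y=hv$, where $v\in\C^n$ is nonzero and $h$ is an entire function with $\partial_vh=0$.
\item A \emph{shear} is an automorphism $\id+Y$, where $Y$ is a shear field. It has Jacobian one, and its inverse is $\id-Y$.
\item An \emph{overshear} is a linear conjugate of $(e^{a(z')}z_1+b(z'),z')$, where $z'=(z_2,\ldots,z_n)$ and $a,b$ are entire. Shears are the case $a=0$; in particular, every shear is a limit of polynomial shears.
\end{itemize}

We use the qualitative theorem in the following form (see \cite{A,AL} and \cite[Chapter 4]{F}).

\begin{theorem}[Anders\'en--Lempert, 1992]\label{thm:AL}
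An injective holomorphic map $F:B_R\to\C^n$ with Runge image is a locally uniform limit on $B_R$ of compositions of overshears. If $JF=1$, it is such a limit of compositions of shears.
\end{theorem}

\subsection{Maps Close to the Identity}

Recall that if automorphisms $T_j$ converge locally uniformly on $B_R$ to an injective map $F$, then $T_j^{-1}F\to\id$ locally uniformly on $B_R$. Likewise, if holomorphic maps tend to $\id$ uniformly on $B_r$, then their inverses and compositions are eventually defined on any given smaller ball, and tend to $\id$ there.

We also need Bernstein's inequality. If a polynomial of degree at most $N$ on a complex normed space is bounded by $M$ on a ball of radius $\rho$, then it is bounded by $(1+1/N)^NM\le eM$ on the concentric ball of radius $(1+1/N)\rho$.

\begin{lemma}\label{lem:compose}
Let $0<\delta<r$, and let $X_1,\ldots,X_m:B_r\to\C^n$ be holomorphic with $s=\sum\|X_i\|_r\le\delta/4$. Then $T=(\id+X_m)\cdots(\id+X_1)$ is defined on $B_{r-\delta}$, and
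$$\|T-\id\|_{r-\delta}\le s,\qquad \Big\|T-\id-\sum X_i\Big\|_{r-\delta}\le 2s^2/\delta.$$
\end{lemma}

\begin{proof}
The successive images of $z\in B_{r-\delta}$ stay within $s$ of $z$, hence in $B_{r-\delta/2}$. On this ball $X_i$ has Lipschitz constant at most $2\|X_i\|_r/\delta$, by Cauchy's estimate. So evaluating $X_i$ at $z$ instead of at the preceding image makes an error of at most $2s\|X_i\|_r/\delta$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $0<r'<r$. Every holomorphic function $u$ on $B_r$ with $\|u-z_1\|_r$ sufficiently small is the first component of a holomorphic map $\Theta_u:B_{r'}\to\C^n$ with $J\Theta_u=1$. These maps can be chosen so that $\|\Theta_u-\id\|_{r'}\to0$ as $\|u-z_1\|_r\to0$.
\end{lemma}

\begin{proof}
Fix $r'<\rho<r$. The map $P=(u,z_2,\ldots,z_n)$ has an inverse on $B_\rho$, whose Jacobian $a$ is close to $1$. On $B_\rho$ set
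$$Q(w)=\Big(w_1,\int_0^{w_2}a(w_1,t,w_3,\ldots,w_n)\,dt,\ w_3,\ldots,w_n\Big).$$
Then $Q$ is close to $\id$ and $JQ=a$, so we may take $\Theta_u=QP$.
\end{proof}

\section{Words in a non-affine automorphism}\label{sec:words}

In this section, $f\in\Aut(\C^n)$ is a fixed non-affine automorphism. We prove the upper bounds in Theorems \ref{mt1} and \ref{mt3}, using Theorem \ref{thm:newton} from the next section.

\begin{definition}\label{def:cost}\ \\
1) An automorphism has \emph{cost at most $m$} if it is a limit of words in $f$ of length at most $m$.\\
2) A map $F$ is \emph{rapidly shearable on $B_r$} if there is a constant $C$ such that, for each $0<\eps\le1/2$, some composition $S$ of at most $C\log(1/\eps)$ polynomial shears, each of degree at most $C\log(1/\eps)$, satisfies $\|F-S\|_r\le\eps$.
\end{definition}

Cost is subadditive under composition, affine maps have cost zero, and the automorphisms of cost at most $m$ form a closed set. Theorem \ref{thm:newton} says that a map of Jacobian one which is close enough to $\id$ on $B_r$ is rapidly shearable on a given smaller ball.

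\subsection{Known degenerations}

The two degenerations below come from the theory of polynomial automorphisms. The first is a weighted rescaling of the kind used by Edo \cite{E}. The second goes back to Furter's study \cite{Fu} of the variety of plane automorphisms of bounded degree. We give proofs, since we need transcendental maps in the first and the number of factors in the second.

\begin{lemma}\label{lem:derksen}
Derksen's map $\sigma$ has cost at most $1$.
\end{lemma}

\begin{proof}
We claim that $D^2f(p)(v,v)$ and $Df(p)v$ are linearly independent for some $p,v\in\C^n$. Otherwise, for all $p$ and all $v\ne0$, the curve $t\mapsto f(p+tv)$ has constant tangent direction, so it lies in a line. An injective entire function of one variable is affine, so $D^2f(p)(v,v)=0$ for all $p$ and $v$. Then $f$ is affine, a contradiction.

Composing with affine maps on both sides, we may thus assume that $f(0)=0$, $Df(0)=\id$ and $\frac12D^2f(0)(e_2,e_2)=e_1$. Let $w=(4,2,3,\ldots,3)$ and $\lambda_t=(t^{w_1}z_1,\ldots,t^{w_n}z_n)$. Passing from $f$ to $\lambda_t^{-1}f\lambda_t$ multiplies the coefficient of $z^a$ in the $i$-th component by $t^{w\cdot a-w_i}$. For $|a|\ge2$ this exponent is positive, except when $z^a=z_2^2$ and $i=1$, where it is zero. Hence $\lambda_t^{-1}f\lambda_t\to\sigma$ as $t\to0$.
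\end{proof}

\begin{lemma}\label{lem:raise}
If $P$ is a polynomial in one variable of degree $k\ge2$, then $E_P=(z_1+P(z_2),z_2,\ldots,z_n)$ has cost at most $k-1$.
\end{lemma}

\begin{proof}
We induct on $k$. For $k=2$, the map $E_P$ differs from $\sigma$ by affine factors. Let $k\ge3$, write $(x,y)=(z_1,z_2)$, and omit the other coordinates, which stay fixed.

If $\zeta=s+s^2$ with $s$ small, then
$$s^2=\zeta+\tfrac12\big(1-\sqrt{1+4\zeta}\big)=\sum_{j\ge2}a_j\zeta^j,$$
and each $a_j$ is nonzero by the binomial series. Set $\varphi(\zeta)=\sum_{j=2}^{k-1}a_j\zeta^j$, so that $\varphi'(0)=0$ and
$$s^2-\varphi(s+s^2)=a_ks^k+O(s^{k+1}).$$
After conjugating by a scaling of $x$, we may assume that the leading coefficient of $P$ is $a_k$. For $t\ne0$ put
$$U_t(y)=t^{2-k}y^2,\qquad V_t(y)=P(y)-a_ky^k-t^{-k}\varphi(ty),$$
and let $\alpha_t=(x,y+t^{k-1}x)$. Since $\deg V_t\le k-1$, the map $E_{V_t}\alpha_tE_{U_t}$ has cost at most $(k-2)+1$. With $s=ty$, it sends $(x,y)$ to $(\tilde x,\tilde y)$, where
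\begin{align*}
\tilde y&=y+ty^2+t^{k-1}x,\\
\tilde x&=x+t^{-k}\big(s^2-\varphi(s+s^2+t^kx)\big)+P(\tilde y)-a_k\tilde y^k.
\end{align*}
On compact sets we have $\varphi(s+s^2+t^kx)=\varphi(s+s^2)+O(t^{k+1})$, because $\varphi'(0)=0$. Therefore $(\tilde x,\tilde y)=(x+P(y),y)+O(t)$, and we let $t\to0$.
\end{proof}

\begin{corollary}\label{cor:shearcost}
A polynomial shear of degree at most $k$ has cost at most $(k+1)^{n-1}$.
\end{corollary}

\begin{proof}
We may assume that the shear is $(z_1+h(z'),z')$. For $a=(a_3,\ldots,a_n)\in\{0,\ldots,k\}^{n-2}$, let $\ell_a=z_2+a_3z_3+\cdots+a_nz_n$. For $m\le k$, the powers $\ell_a^m$ span the forms of degree $m$ in $z'$. Indeed, a nonzero linear functional vanishing on them would give a nonzero polynomial in $a$ of degree at most $k$ vanishing on the whole grid. Hence $h=\sum_aP_a(\ell_a)$ with $\deg P_a\le k$. The shear is the composition of the $(k+1)^{n-2}$ maps $(z_1+P_a(\ell_a),z')$, each of which has cost at most $k$ by Lemma \ref{lem:raise}.
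\end{proof}

\subsection{Correcting the Jacobian}

Next we show that, near the identity, two factors with nonconstant Jacobian are enough.

\begin{lemma}\label{lem:jacobian}
Let $g\in\Aut(\C^n)$ have nonconstant Jacobian, and let $0<r'<r$. There are $\tilde g\in\Af_n(\C)\,g\,\Af_n(\C)$ and $\eta'>0$ with the following property. If $F$ is holomorphic with $\|F-\id\|_r\le\eta'$ and $0<\eps\le1/2$, then
$$\|F-S\tilde gS'\tilde g^{-1}\|_{r'}\le\eps$$
for some compositions $S,S'$ of $O(\log(1/\eps))$ polynomial shears of degree $O(\log(1/\eps))$.
\end{lemma}

\begin{proof}
Choose a point where the differential of $Jg$ is nonzero. Composing with affine maps, we may assume that this point is $0$, that $g(0)=0$ and $Dg(0)=\id$, and that $\log Jg=z_1+O(|z|^2)$. As $t\to0^+$, we have locally uniformly
$$g_t(z):=t^{-1}g(tz)\to z,\qquad u_t:=t^{-1}\log Jg_t\to z_1.$$

Fix $r'<\rho'<\rho<r$. Let $\eta>0$ be small enough for Theorem \ref{thm:newton} with radii $\rho'<\rho$, and such that $4\eta<\rho'-r'$. Take $\eta'=t^2$. On any ball smaller than $B_r$, Cauchy's estimate gives $\log JF=O(t^2)$, so the function
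$$\tilde u=u_t+t^{-1}(\log JF)\circ g_t$$
also tends to $z_1$, uniformly in $F$. Apply Lemma \ref{lem:complete} on balls with radii between $\rho$ and $r$, and set
$$\Phi=\Theta_{u_t}^{-1}\Theta_{\tilde u},\qquad \Psi=F\,(g_t\Phi g_t^{-1})^{-1}.$$
We fix $t$ so small that, for every $F$ as above, $\Phi$, $\Psi$ and $g_t^{\pm1}$ are defined and within $\eta$ of $\id$ on $B_\rho$. We have $J\Phi=1$ and $u_t\circ\Phi=\tilde u$. Hence
$$\log J(g_t\Phi g_t^{-1})\circ g_t=t\,u_t\circ\Phi-t\,u_t=(\log JF)\circ g_t,$$
so $J\Psi=1$ as well.

Put $\tilde g=g_t$. Then $F=\Psi\tilde g\Phi\tilde g^{-1}$ on $B_{r'}$, and both $\Psi$ and $\Phi$ are rapidly shearable on $B_{\rho'}$. Replace them by approximations $S$ and $S'$ with error $\eps'\le\eta$. For $z\in B_{r'}$, every factor is then evaluated at a point of $B_{r'+4\eta}\subset B_{\rho'}$. Since $\Psi$ and $\tilde g$ are Lipschitz on this ball, the total error is $O(\eps')$. We take $\eps'$ to be a small constant multiple of $\eps$.
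\end{proof}

\begin{corollary}\label{cor:dense}
If $Jf$ is nonconstant, then every overshear is a limit of words in $f$.
\end{corollary}

\begin{proof}
It suffices to treat $T_1$, where $T_s=(e^{sa(z')}z_1+sb(z'),z')$ for $0\le s\le1$. Given a compact set $K$, choose $r'$ such that every $T_s(K)$ lies in $B_{r'-1}$. For large $M$, each of the maps $T_{(j+1)/M}T_{j/M}^{-1}$, $0\le j<M$, is as close to $\id$ on $B_{r'+1}$ as we wish. By Lemma \ref{lem:jacobian} with $g=f$, and Corollary \ref{cor:shearcost}, each is a uniform limit on $B_{r'}$ of words in $f$. Their composition $T_1$ is therefore such a limit on $K$.
\end{proof}

\subsection{The upper bounds}

Let $F:B_R\to\C^n$ be admissible and fix $1<r<R$. If an automorphism $T_0$ approximates $F$ well enough on a large compact subset of $B_R$, then $\tilde F=T_0^{-1}F$ is as close to $\id$ on $B_r$ as we wish. We will choose $T_0$ once, independently of $\eps$. Since $T_0$ is Lipschitz on compact sets, $\|\tilde F-T\|_1\le\eps$ then implies $\|F-T_0T\|_1=O(\eps)$.

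\begin{proof}[Proof of the upper bound in Theorem \ref{mt3}]
If $JF=1$, Theorem \ref{thm:AL} lets us take $T_0$ to be a composition of polynomial shears. By Theorem \ref{thm:newton}, $\tilde F$ is rapidly shearable on $B_1$, and hence so is $F$. In general, take $T_0$ to be a composition of overshears, and apply Lemma \ref{lem:jacobian} to $\tilde F$ with $g=(e^{z_2}z_1,z')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
Write $L=\log(1/\eps)$. By Corollary \ref{cor:shearcost}, a composition of $O(L)$ polynomial shears of degree $O(L)$ has cost $O(L^n)$.

If $JF$ is constant, we may compose with a linear map and assume that $JF=1$. We have just seen that $F$ is then rapidly shearable on $B_1$. If $JF$ is nonconstant, then so is $Jf$. By Theorem \ref{thm:AL} and Corollary \ref{cor:dense} we can take $T_0$ to be a word in $f$, and we apply Lemma \ref{lem:jacobian} to $\tilde F$ with $g=f$.

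In both cases $F$ is within $\eps/2$ on $B_1$ of an automorphism of cost $O(L^n)$. By the definition of cost, this automorphism is within $\eps/2$ of a word of length $O(L^n)$.
\end{proof}

\begin{corollary}
The closed subgroups of $\Aut(\C^n)$ containing $\Af_n(\C)$ are $\Af_n(\C)$, the group of automorphisms with constant Jacobian, and $\Aut(\C^n)$.
\end{corollary}

\begin{proof}
For $F\in\Aut(\C^n)$ and $\rho>0$, the restriction of $z\mapsto F(\rho z)$ to $B_2$ is admissible. Apply Theorem \ref{mt1} to these maps.
\end{proof}

\section{Short compositions of shears}\label{sec:newton}

In this section, $C$ denotes constants depending only on $n$. The degree $k$ is always at least $2$, so constant factors can be absorbed into powers $k^C$. Our goal is Theorem \ref{thm:newton}.

We begin with binary forms. For $u,w\in\C^2$, write $\ell_u(w)=u_1w_1+u_2w_2$.

\begin{lemma}\label{lem:net}
For each integer $K\ge1$ there is a set $\Sigma$ of at most $CK$ unit vectors in $\C^2$ with the following property. For each $0\le m\le K$ there are linear functionals $c_{u,m}$ ($u\in\Sigma$) on the space of binary forms $H$ of degree $m$ such that
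$$H=\sum_{u\in\Sigma}c_{u,m}(H)\,\ell_u^m\qquad\text{and}\qquad|c_{u,m}(H)|\le2(m+1)^2\|H\|_1.$$
\end{lemma}

\begin{proof}
Since $\mathbb{P}^1(\C)$ is a two-dimensional sphere, we can choose $\Sigma$ with $|\Sigma|\le CK$ such that, for every orthonormal basis $(v,v')$ of $\C^2$, some $u\in\Sigma$ is proportional to $v+tv'$ with $|t|\le1/(12\sqrt K)$.

We first show that every form $Q$ of degree $m\le K$ satisfies
\begin{equation}\label{eq:sampling}
\|Q\|_1\le2\max_{u\in\Sigma}|Q(u)|.
\end{equation}
Normalize so that $\|Q\|_1=Q(v)=1$ for a unit vector $v$, and put $q(t)=Q(v+tv')$. For $|t|\le1/\sqrt K$ we have $|q(t)|\le(1+|t|^2)^{m/2}\le\sqrt e$, so the Schwarz lemma gives $|q(t)-1|\le3\sqrt K|t|$. For $u$ and $t$ as above, we obtain
$$|Q(u)|=|q(t)|(1+|t|^2)^{-m/2}\ge\tfrac34e^{-1/288}\ge\tfrac12.$$
This proves \eqref{eq:sampling}.

By \eqref{eq:sampling} and the Hahn--Banach theorem, for each unit vector $v$ there are numbers $c_u$ with $\sum|c_u|\le2$ such that $Q(v)=\sum c_uQ(u)$ for all forms $Q$ of degree $m$. Taking $Q=\ell_w^m$ for each $w$ shows that $\ell_v^m=\sum c_u\ell_u^m$. Now the Szeg\H{o} reproducing formula reads
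$$H=(m+1)\int_{S^3}H(\bar v)\,\ell_v^m\,dv,$$
where $dv$ is the invariant probability measure. Thus every form of degree $m$ with norm one in $L^2(S^3)$ is a combination of the $\ell_u^m$ whose coefficients have absolute sum at most $2(m+1)$.

Fix such an expression for each of the $m+1$ elements of an orthonormal basis, and extend linearly. The coordinates of $H$ in this basis have modulus at most $\|H\|_1$, which gives the bound.
\end{proof}

That divergence-free polynomial fields are sums of shear fields is due to Anders\'en \cite{A}. The next lemma controls both the number and the size of the terms.

\begin{lemma}\label{lem:split}
Let $1\le r\le2$ and let $X:\C^n\to\C^n$ be polynomial of degree at most $k$. There are polynomial shear fields $Y_1,\ldots,Y_m$ of degree at most $k$, with $m\le Ck$ and $\sum\|Y_i\|_r\le k^C\|X\|_r$, such that
\begin{equation}\label{eq:split}
X(z)-\sum_iY_i(z)=z\int_0^1t^{n-1}(\dv X)(tz)\,dt.
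\end{equation}
\end{lemma}

\begin{proof}
For $1\le a,b\le n$ set
$$H_{ab}(z)=\int_0^1t^{n-2}\big(z_bX_a(tz)-z_aX_b(tz)\big)\,dt.$$
Then $H_{ba}=-H_{ab}$, $\deg H_{ab}\le K:=k+1$, and $\|H_{ab}\|_r\le4\|X\|_r$. If $X$ is homogeneous of degree $d$, Euler's identity gives
$$\sum_b\partial_b(z_bX_a-z_aX_b)=(n+d-1)X_a-z_a\dv X.$$
By linearity it follows that, for any $X$, the difference
$$X-\sum_{a<b}\big((\partial_bH_{ab})e_a-(\partial_aH_{ab})e_b\big)$$
equals the right side of \eqref{eq:split}. So it remains to split each term of this sum.

Fix $a<b$, write $w=(z_a,z_b)$, and let $y$ denote the other variables. Expand $H=H_{ab}$ as $\sum_{j=0}^KH_j(w,y)$, with $H_j$ homogeneous of degree $j$ in $w$. Averaging over the rotations $w\mapsto e^{i\theta}w$ gives $\|H_j\|_r\le\|H\|_r$. By Lemma \ref{lem:net}, $H=\sum_{u\in\Sigma}G_u$, where
$$G_u(w,y)=\sum_{j=0}^Kc_{u,j}\big(H_j(\cdot,y)\big)\,\ell_u(w)^j.$$
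Each $G_u$ is a polynomial of degree at most $K$, since the functionals are linear. For $(w,y)\in B_r$, homogeneity gives
$$|G_u(w,y)|\le\sum_{j=0}^K2(j+1)^2\sup_{|w'|=|w|}|H_j(w',y)|\le2(K+1)^3\|H\|_r.$$
By the inequalities of Bernstein and Cauchy, the first partial derivatives of $G_u$ are bounded on $B_r$ by $eK\|G_u\|_r$.

Finally, $G_u$ depends on $w$ only through $\ell_u(w)$. Hence $(\partial_bG_u)e_a-(\partial_aG_u)e_b$ is a shear field, with direction $u_2e_a-u_1e_b$. These fields, for all $a<b$ and $u\in\Sigma$, are the required $Y_i$.
\end{proof}

We can now describe one step of the iteration.

\begin{lemma}\label{lem:step}
There is a constant $C_0=C_0(n)$ with the following property. Let $1\le r\le2$, $0<\delta\le1/2$ and $0<\eta\le1/e$. Set $k=\lceil2\delta^{-1}\log(1/\eta)\rceil$, and assume that $k^{C_0}\eta\le1$. If $JF=1$ and $\|F-\id\|_r\le\eta$, then there is a composition $S$ of at most $C_0k$ polynomial shears of degree at most $k$ such that $FS$ is defined on $B_{r-\delta}$ and
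$$\|FS-\id\|_{r-\delta}\le k^{C_0}\eta^2,\qquad\|S^{-1}-\id\|_{r-\delta}\le\delta/4.$$
\end{lemma}

\begin{proof}
Note that $1/\delta\le k$. Write $F=\id+X$. On $B_{r-\delta}$ we have $\|DX\|\le k\eta\le1$, so expanding $\det(I+DX)=1$ gives
$$\|\dv X\|_{r-\delta}\le k^C\eta^2.$$

Let $X'$ be the Taylor polynomial of $X$ of degree $k$. On a ball about $0$, the norm of each homogeneous part of a map is at most the norm of the map. Hence $\|X'\|_r\le(k+1)\eta$ and $\|\dv X'\|_{r-\delta}\le k^C\eta^2$, while
$$\|X-X'\|_{r-\delta}\le\eta\sum_{j>k}(1-\delta/2)^j\le\frac{2\eta}{\delta}e^{-k\delta/2}\le2k\eta^2.$$
Lemma \ref{lem:split}, applied to $X'$, now gives $m\le Ck$ shear fields of degree at most $k$ with
$$\sum\|Y_i\|_r\le k^C\eta,\qquad\Big\|X-\sum Y_i\Big\|_{r-\delta}\le k^C\eta^2.$$

If $C_0$ is large, the hypothesis $k^{C_0}\eta\le1$ implies $\eta+\sum\|Y_i\|_r\le\delta/4$. Set $S=(\id-Y_m)\cdots(\id-Y_1)$. Both estimates follow from Lemma \ref{lem:compose}, applied to $FS=(\id+X)S$ and to $S^{-1}=(\id+Y_1)\cdots(\id+Y_m)$.
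\end{proof}

The losses of radius must be summable. However, a fixed summable sequence of losses would make the last steps too expensive. We therefore choose the losses after $\eps$, and make them largest at the two ends of the iteration.

\begin{theorem}\label{thm:newton}
Let $0<r'<r$. There is $\eta>0$ such that every holomorphic map $F:B_r\to\C^n$ with $JF=1$ and $\|F-\id\|_r\le\eta$ is rapidly shearable on $B_{r'}$.
\end{theorem}

\begin{proof}
Rescaling and then decreasing $r$, we may assume that $r'=1<r\le2$. Let $q=3/2$ and $c=(r-1)/22$. Choose $L_0\ge1$ such that
\begin{equation}\label{eq:L0}
\big(3L^{3/2}/c\big)^{C_0}\le e^{L/2}\qquad\text{for all }L\ge L_0.
\end{equation}
Put $L_j=q^jL_0$, $\eta_j=e^{-L_j}$ and $\eta=\eta_0$.

If $\eps\ge\eta$, the identity approximates $F$. Otherwise let $M\ge1$ be minimal with $\eta_M\le\eps$, so that $L_M\le q\log(1/\eps)$. Set $r_0=r$, and for $0\le j<M$ define
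$$\delta_j=c\big(q^{-j/2}+q^{-(M-j)/2}\big),\qquad r_{j+1}=r_j-\delta_j,\qquad k_j=\lceil2L_j/\delta_j\rceil.$$
Then $\sum\delta_j\le11c=(r-1)/2$, so every $r_j$ is at least $(1+r)/2$. We have $k_j\le3L_j/\delta_j$, and the two terms of $\delta_j$ give respectively
\begin{equation}\label{eq:kj}
k_j\le\frac3cL_j^{3/2}\qquad\text{and}\qquad k_j\le\frac3cL_M\,q^{-(M-j)/2}.
\end{equation}

By \eqref{eq:L0} and the first of these bounds, $k_j^{C_0}\eta_j^2\le\eta_j^{3/2}=\eta_{j+1}$, and in particular $k_j^{C_0}\eta_j\le1$. Starting with $F_0=F$, we can therefore apply Lemma \ref{lem:step} repeatedly. We obtain maps $F_{j+1}=F_jS_j$ of Jacobian one with $\|F_j-\id\|_{r_j}\le\eta_j$, where $S_j$ is a composition of at most $C_0k_j$ polynomial shears of degree at most $k_j$.

Let $T=S_{M-1}^{-1}\cdots S_0^{-1}$. Given $x_0\in B_1$, put $x_{j+1}=S_j^{-1}(x_j)$. By induction,
$$|x_j|\le|x_0|+\sum_{i<j}\delta_i/4<(1+r)/2,$$
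so $F_{j+1}(x_{j+1})=F_j(x_j)$ for each $j$. It follows that
$$|F(x_0)-T(x_0)|=|F_M(x_M)-x_M|\le\eps.$$
By the second bound in \eqref{eq:kj}, $\sum k_j=O(L_M)=O(\log(1/\eps))$. This bounds both the number and the degrees of the shears in $T$.
\end{proof}

\section{A map that is hard to approximate}\label{sec:lower}

In this section, $c$ and $C$ denote positive constants depending only on $n$. We prove:

\begin{theorem}\label{thm:hard}
There is an admissible map $F_*:B_2\to\C^n$ with $JF_*=1$ that has the following properties. Suppose that $T=g_m\cdots g_1$, with $m\ge1$, satisfies $\|F_*-T\|_1\le\eps$.\\
1) If each $g_i$ is an overshear composed on both sides with affine maps, and $\eps$ is small enough, then $m\ge c\log(1/\eps)$.\\
2) If each $g_i$ is a polynomial map of degree at most $d$, where $d\ge2$, and $\eps$ is small enough in terms of $d$, then $m\ge c\,d^{-n}\log^n(1/\eps)$.
\end{theorem}

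Part 1) completes the proof of Theorem \ref{mt3}. Part 2), with $d=\max(\deg f,\deg f^{-1})$, gives the lower bound in Theorem \ref{mt2}; the upper bound is Theorem \ref{mt1}.

Anders\'en and Lempert \cite{AL} showed that finite compositions of overshears form a meagre set. We make the underlying count of Taylor coefficients quantitative by means of an auxiliary polynomial, a standard device in algebraic complexity theory.

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$ in $n$ variables. Its dimension is $D=\binom{n+k}{n}\ge k^n/n!$. We use the norm
$$\Big|\sum p_az^a\Big|_*=\sum|p_a|\,3^{|a|},$$
which dominates $\|\cdot\|_3$. For a function $u$ holomorphic near $0$, let $j^ku\in\mathcal P_k$ be its Taylor polynomial.

\begin{lemma}\label{lem:vanish}
There are $c_0,C>0$ such that, for all large $k$, some nonzero polynomial $Q_k$ on $\mathcal P_k$ of degree at most $k^C$ has the following property. Let $T=g_m\cdots g_1$ have first component $T_1$. Then $Q_k(j^kT_1)=0$ whenever the factors are as in 1) with $m\le c_0k$, or as in 2) with $2\le d\le k$ and $m\le c_0(k/d)^n$.
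\end{lemma}

\begin{proof}
There are $k$ families of maps to consider, one for 1) and one for each $d$. It suffices to treat each nonempty family and multiply the resulting polynomials. Inserting identity factors, we may fix $m$ at its largest allowed value.

Put $p_0=0$, $p_i=g_i(p_{i-1})$ and $\hat g_i(z)=g_i(p_{i-1}+z)-p_i$. Then $\hat g_i(0)=0$ and $T=p_m+\hat g_m\cdots\hat g_1$. In case 1), we have
$$\hat g_i=A\circ\big(a(z')z_1+b(z'),z'\big)\circ A'$$
with $A,A'$ linear and $b(0)=0$. Its Taylor coefficients of order at most $k$ are thus polynomials of degree at most $k+2$ in at most $2n^2+2(k+1)^{n-1}$ parameters. In case 2), we take as parameters the coefficients of $\hat g_i$, of which there are at most $n(d+1)^n$.

By induction on $m$, a Taylor coefficient of order $j\ge1$ of $\hat g_m\cdots\hat g_1$ is a polynomial of degree at most $mj$ in the coefficients of the factors. We add one parameter for $T_1(0)$. If $c_0$ is small and $k$ is large, it follows that $j^kT_1$ lies in the image of a fixed polynomial map $\C^s\to\mathcal P_k$ of degree at most $\Delta=mk(k+2)\le k^C$, where $s\le D/2$.

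Let $N=D\Delta$. The polynomials on $\mathcal P_k$ of degree at most $N$ in each coordinate form a space of dimension $(N+1)^D$. Their pullbacks to $\C^s$ have degree at most $DN\Delta=N^2$, and so lie in a space of dimension at most $(N^2+1)^{D/2}<(N+1)^D$. Hence some nonzero polynomial of degree at most $DN\le k^C$ pulls back to zero.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $Q$ be a nonzero polynomial of degree at most $N$, where $N\ge1$, on a finite dimensional complex normed space. Every closed ball of radius $\rho$ contains a point at distance at least $\rho/(4N)$ from the zeros of $Q$.
\end{lemma}

\begin{proof}
Let $|Q|$ attain its maximum $M>0$ on the ball at $p$. By Bernstein's inequality, $|Q|\le eM$ within distance $\rho/N$ of $p$. If $p'$ is within $\rho/(4N)$ of $p$, the Schwarz lemma gives $|Q(p')-Q(p)|\le(e+1)M/4<M$. Thus $Q(p')\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
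Let $Z_k\subset\mathcal P_k$ be the zero set of $Q_k$. Fix a large integer $k_0$, and put $k_i=2^ik_0$. Starting from $u_{-1}=z_1$, use Lemma \ref{lem:avoid} to choose successively $u_i\in\mathcal P_{k_i}$ such that
$$|u_i-u_{i-1}|_*\le e^{-k_i},\qquad{\rm dist}(u_i,Z_{k_i})\ge\frac{e^{-k_i}}{4k_i^C}.$$
The $u_i$ converge on $B_3$ to a holomorphic function $u$ with $\|u-z_1\|_3\le2e^{-k_0}$. Truncation does not increase $|\cdot|_*$, so $|j^{k_i}u-u_i|_*\le2e^{-2k_i}$. As $k_0$ is large, we obtain
\begin{equation}\label{eq:far}
{\rm dist}(j^{k_i}u,Z_{k_i})\ge e^{-2k_i}\qquad\text{for all }i\ge0.
\end{equation}

Apply Lemma \ref{lem:complete} with radii $5/2<3$, and let $F_*$ be the restriction of $\Theta_u$ to $B_2$. If $k_0$ is large, then $\Theta_u$ is $C^2$-close to $\id$ on a neighborhood of $\overline{B_2}$. So $F_*$ is injective and its image is convex, hence Runge. Thus $F_*$ is admissible, has Jacobian one, and has first component $u$.

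Now suppose that $\|F_*-T\|_1\le\eps$. Cauchy's estimates on the polydisc of radius $1/\sqrt n$ give
$$|j^ku-j^kT_1|_*\le\binom{n+k}{n}(3\sqrt n)^k\eps\le e^{Ck}\eps\qquad(k\ge1).$$
For small $\eps$, let $k$ be the largest $k_i$ with $e^{Ck}\eps<e^{-2k}$. Since $k_{i+1}=2k_i$, we have $k\ge c\log(1/\eps)$. By \eqref{eq:far}, $j^kT_1\notin Z_k$. Lemma \ref{lem:vanish} then gives $m>c_0k$ in case 1), and $m>c_0(k/d)^n$ in case 2) as soon as $k\ge d$.
\end{proof}

\end{document}
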